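\documentclass{jpsj-suppl}
\usepackage{amsmath}
\usepackage{txfonts}
\newtheorem{theorem}{Theorem}
\newcommand{\bn}{\bar n}
\newcommand{\bP}{\bar P}
\newcommand{\bmu}{\bar\mu}

\title{Joint Tuning of the Neutrino and Anti-neutrino Charged Hadron Multiplicities in NEUT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{We give a reweighting of the NEUT generator that reproduces the full charged hadron multiplicity distributions of a neutrino reaction and of its anti-neutrino mirror at the same time. It respects charge symmetry, leaves the inclusive differential cross-section unchanged, and needs no conversion from charged to total multiplicity. We prove a necessary and sufficient condition for such a tune to exist, for arbitrary beam spectra and with the vector--axial interference included, and we find the optimal weights. We also find the exact range of charged final states allowed by the data, including when deuterium rescattering is left unmodelled. In the multi-pion mode, the two distributions determine the joint distribution of $\pi^+$, $\pi^-$ and nucleon type, up to an explicit band. The results are analytic, and no events were simulated.}

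\kword{Neutrino, deep-inelastic, NEUT, multiplicity tuning, charge symmetry}

\begin{document}
\maketitle

\section{Introduction}
\subsection{Motivations}
A water Cherenkov detector does not measure the charge of the lepton. At a few GeV, its ability to tell neutrinos from anti-neutrinos relies largely on the hadrons: a $\pi^+$ can give a Michel electron, and a neutron a capture signal. A generator must therefore predict the number of $\pi^+$ and the type of the outgoing nucleon, consistently for the two kinds of neutrinos.

Generators are tuned to the numbers of charged tracks seen in bubble chambers \cite{FNAL,BEBC}. For a single reaction, these numbers do not fix either quantity. For example, $p\pi^+\pi^0$ and $n\pi^+\pi^+$ both give two tracks in $\nu p$ scattering. The missing information is contained in the anti-neutrino data, and this paper constructs a tune that uses it.

\subsection{Multiplicity models and earlier tunes}
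NEUT \cite{NEUT} has two deep inelastic modes. The multi-pi mode produces a nucleon and at least two pions, at hadronic masses $W<2$~GeV, where it coexists with resonant channels. The DIS mode uses PYTHIA at higher $W$.

Bronner and Hartz \cite{BH} reweighted both modes to a model with Koba-Nielsen-Olesen (KNO) scaling, fitted separately for $\nu p$, $\nu n$, $\bar\nu p$ and $\bar\nu n$. They showed that the measured means and dispersions are reproduced in the DIS mode. In the multi-pi mode their weight acts on the total multiplicity, which requires an additional hypothesis, and it was not compared with data. They left the uncertainties from that hypothesis and from the deuterium target to future work. Their fitted means are now an option of NEUT \cite{NEUT}.

The AGKY model of GENIE \cite{AGKY} takes $\langle n_{\rm tot}\rangle=1.5\langle n_{\rm ch}\rangle$ and assigns the nucleon type with fixed probabilities. Later work tuned PYTHIA \cite{KM}, and fitted the whole model to mean multiplicities with uncertainties \cite{GENIE}. Hydrogen and deuterium data are in tension \cite{KN,GENIE}, and difficulties remain with the dispersion and with neutral pions \cite{NuSTEC}. The generators also disagree on the fraction of outgoing protons \cite{Bronner}. To our knowledge, no existing tune imposes charge symmetry on the multiplicity distributions.

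For hadron beams, Lys et al.\ \cite{Lys} related the $\pi^+n$ and $\pi^-p$ multiplicity distributions through the probability that the struck proton remains a proton. Theorem~\ref{T3}(a) below adapts their idea. With neutrinos there is a further obstacle, because the two beams weight the helicities of the $W$ boson differently and mirror reactions are then not equivalent. Theorems~\ref{T1} and \ref{T2} treat this exactly, for any hadron content.

\section{Joint tuning of the charged hadron multiplicities}
\subsection{Tuning procedure}
Let $R$ be the charged current reaction $\nu p$ or $\nu n$, with hadronic charge $e=2$ or $1$. Its mirror $\bar R$ is $\bar\nu n$ or $\bar\nu p$, respectively. Charge symmetry is the rotation by $\pi$ about the second isospin axis. It maps a final state $X$ of $R$ to a final state $\tilde X$ of $\bar R$, by exchanging $p\leftrightarrow n$, $\pi^+\leftrightarrow\pi^-$, $K^+\leftrightarrow K^0$, and so on. Hadrons are counted after strong decays and before weak decays.

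We give an event of $R$ with final state $X$, and an event of $\bar R$ with final state $\tilde X$, the same label
\begin{equation}
(n,\bn)=\bigl(n_{\rm ch}(X),\,n_{\rm ch}(\tilde X)\bigr).
\end{equation}
The generator knows both numbers. A neutrino experiment measures only $n$, and an anti-neutrino experiment only $\bn$.

We work at fixed $W$ and write $\xi=(Q^2,\lambda)$, where $\lambda$ is the helicity of the boson. Let $\Gamma$ be the finite set of labels that the generator can produce in both reactions, taken to be the same for all $\xi$. Let $N$ and $\bar N$ be its projections on $n$ and $\bn$. A \emph{tune} is a family of probability distributions $p_\xi$ on $\Gamma$, common to $R$ and $\bar R$. For a neutrino of energy $E$, it is applied through the weight
\begin{equation}
w=\frac{p_\xi(n,\bn)}{P_{\rm NEUT}(n,\bn\,|\,E,\xi)},
\label{weight}
\end{equation}
where the denominator is the nominal probability for the reaction concerned. The mean weight is 1 at each $(E,\xi)$. The tune therefore preserves $d^2\sigma/dQ^2dW$ at every energy, whereas the normalization in \cite{BH} preserves the dependence on $W$.

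\subsection{Model used to describe the bubble chamber samples}
We assume charge symmetry, keep the current that conserves strangeness and charm, and neglect the muon mass in the bubble chamber samples. Different helicities do not interfere once the hadron azimuth is integrated over. The usual decomposition \cite{RS} then gives
\begin{equation}
\frac{d^2\sigma_R(n,\bn)}{dQ^2dW}=\sum_{\lambda=0,\pm}\ell_{\lambda}H_\lambda\,p_\xi(n,\bn),\qquad
\frac{d^2\sigma_{\bar R}(n,\bn)}{dQ^2dW}=\sum_{\lambda=0,\pm}\ell_{-\lambda}H_\lambda\,p_\xi(n,\bn).
\label{xsec}
\end{equation}
Here $H_\lambda(Q^2,W)\ge0$ are the inclusive structure functions, and $\lambda=+$ is the helicity favoured by neutrinos. Up to a common factor, $\ell_\pm=(E+E'\pm|\mathbf q|)^2$ and $\ell_0=2\sqrt{\ell_+\ell_-}$, where $E'$ is the lepton energy and $\mathbf q$ the momentum transfer. If the generator does not record $\lambda$, it is drawn for each event in proportion to the inclusive terms of Eq.~(\ref{xsec}).

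Folding $\ell_\lambda H_\lambda$ with the neutrino flux and the cuts on the lepton gives a normalized density $\mu(\xi)$. Folding $\ell_{-\lambda}H_\lambda$ in the same way for the anti-neutrino experiment gives $\bmu(\xi)$. Both are known before the tuning. Below, $\int d\xi$ includes the sum over $\lambda$.

Some events are not tuned, such as resonant or strangeness-changing ones. If the tuned mode is a fraction $g$ of the sample, its target distribution is $P=[P_{\rm data}-(1-g)P_{\rm untuned}]/g$, and $\bP$ is defined likewise. If $P$ and $\bP$ are not probability distributions on $N$ and $\bar N$, no tune can reproduce the data, so we suppose that they are. We call a tune \emph{exact} if
\begin{equation}
\int d\xi\,\mu\sum_{\bn}p_\xi(n,\bn)=P(n),\qquad
\int d\xi\,\bmu\sum_{n}p_\xi(n,\bn)=\bP(\bn).
\label{exact}
\end{equation}
An exact tune, together with the untuned events, reproduces both measured distributions.

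The difference between the two beams will enter through one function,
\begin{equation}
\beta(t)=\min\Bigl\{\int d\xi\,\bmu\,h\ :\ 0\le h(\xi)\le1,\ \int d\xi\,\mu\,h=t\Bigr\},\qquad 0\le t\le1 .
\label{beta}
\end{equation}
By the Neyman--Pearson lemma, the minimum is reached by taking first the values of $\xi$ with the smallest ratio $\bmu/\mu$. Thus $\beta(t)=\int_0^t\rho(u)\,du$, where $\rho$ is the quantile function of $\bmu/\mu$ under $\mu$. The function $\beta$ is continuous, convex and non-decreasing, with $\beta(0)=0$ and $\beta(t)\le t$. If $\mu=\bmu$, then $\beta(t)=t$.

\subsection{Existence of the tune and optimal weights}
For $S\subset N$, let $\Gamma(S)$ be the set of $\bn$ such that $(n,\bn)\in\Gamma$ for some $n\in S$. Let $q_\xi$ be the nominal distribution on $\Gamma$, averaged over the two samples, and assume $q_\xi\ge q_{\min}>0$.

\begin{theorem}\label{T1}
(a) An exact tune exists if and only if
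\begin{equation}
\bP\bigl(\Gamma(S)\bigr)\ \ge\ \beta\bigl(P(S)\bigr)\qquad\text{for every }S\subset N.
\label{hall}
\end{equation}
(b) Suppose that $P$ and $\bP$ are positive, and that (\ref{hall}) is strict for every non-empty $S$ with $\Gamma(S)\ne\bar N$. Then there is an exact tune of the form
\begin{equation}
p_\xi(n,\bn)=\frac{q_\xi(n,\bn)}{Z_\xi}\exp\left[\frac{\mu(\xi)\,\varphi(n)-\bmu(\xi)\,\psi(\bn)}{\mu(\xi)+\bmu(\xi)}\right],
\label{opt}
\end{equation}
where $Z_\xi$ normalizes $p_\xi$. The numbers $\varphi(n)$ and $\psi(\bn)$ minimize the convex function
\begin{equation}
L(\varphi,\psi)=\int d\xi\,(\mu+\bmu)\ln Z_\xi-\sum_nP\varphi+\sum_{\bn}\bP\psi .
\end{equation}
Among all exact tunes, (\ref{opt}) is the unique minimizer of the relative entropy
$\Delta(p\|q)=\int d\xi\,(\mu+\bmu)\sum_\Gamma p_\xi\ln(p_\xi/q_\xi)$.
\end{theorem}

Uniqueness is meant almost everywhere on $\mu+\bmu>0$. Elsewhere the data say nothing, and we keep $p_\xi=q_\xi$.

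\medskip\noindent\textit{Proof of (a).}
Given an exact tune, put $h(\xi)=p_\xi(n\in S)$. Then $\int d\xi\,\mu h=P(S)$. Since $n\in S$ implies $\bn\in\Gamma(S)$, we have $\bP(\Gamma(S))\ge\int d\xi\,\bmu h\ge\beta(P(S))$.

Conversely, assume (\ref{hall}). Let $K$ be the set of pairs of distributions produced by the left-hand sides of (\ref{exact}) as the tune varies. It is convex. It is also compact, because the tunes form a weak-$*$ compact set of bounded functions and (\ref{exact}) involves finitely many integrals. By the separation theorem, $(P,\bP)\in K$ if, for all $\varphi$ and $\psi$,
\begin{equation}
\sum_nP\varphi-\sum_{\bn}\bP\psi\ \le\ M(\varphi,\psi):=\int d\xi\,\max_{(n,\bn)\in\Gamma}\bigl[\mu\,\varphi(n)-\bmu\,\psi(\bn)\bigr],
\label{support}
\end{equation}
since $M$ is the maximum of the left-hand expression over $K$.

Adding a constant to $\psi$ shifts both sides equally, so we take $\min\psi=0$. Put $\theta(n)=\min\{\psi(\bn):(n,\bn)\in\Gamma\}$, whose minimum is also 0. The region $\mu=0$ then contributes nothing to $M$, and
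\[
M=\int_0^1du\,\max_{n}\bigl[\varphi(n)-\rho(u)\,\theta(n)\bigr].
\]
List $N$ as $n_1,\dots,n_J$ so that the values $\theta_j=\theta(n_j)$ satisfy $\theta_1\ge\dots\ge\theta_J=0$. Set $S_j=\{n_1,\dots,n_j\}$, $t_j=P(S_j)$ and $t_0=0$. We bound the maximum from below by choosing $n=n_j$ for $t_{j-1}<u<t_j$. After summation by parts,
\[
M\ \ge\ \sum_nP\varphi-\sum_{j=1}^J\theta_j\bigl[\beta(t_j)-\beta(t_{j-1})\bigr]
=\sum_nP\varphi-\sum_{j<J}(\theta_j-\theta_{j+1})\,\beta(t_j).
\]
Every $\bn\in\Gamma(S_j)$ has $\psi(\bn)\ge\theta_j$, so (\ref{hall}) gives $\beta(t_j)\le\bP(\psi\ge\theta_j)$. The last sum is therefore at most
\[
\sum_{\bn}\bP(\bn)\sum_{j<J:\ \theta_j\le\psi(\bn)}(\theta_j-\theta_{j+1})\ \le\ \sum_{\bn}\bP\psi ,
\]
because the inner sum telescopes. This proves (\ref{support}).

\medskip\noindent\textit{Proof of (b).}
The inequalities with $S$ empty or $\Gamma(S)=\bar N$ hold for any pair of distributions. The others are strict, and $\beta$ is continuous. By (a), every pair of distributions close enough to $(P,\bP)$ lies in $K$.

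For a small $\delta>0$ independent of $\varphi$ and $\psi$, we may thus move probability $\delta$ in $P$ from a minimum of $\varphi$ to a maximum, and in $\bP$ from a maximum of $\psi$ to a minimum, without leaving $K$. Writing ${\rm osc}=\max-\min$, this gives
\[
M-\sum P\varphi+\sum\bP\psi\ \ge\ \delta\,({\rm osc}\,\varphi+{\rm osc}\,\psi).
\]
Keeping only the largest exponential in $Z_\xi$ shows that $\int d\xi\,(\mu+\bmu)\ln Z_\xi\ge M+2\ln q_{\min}$. Hence $L\ge\delta\,({\rm osc}\,\varphi+{\rm osc}\,\psi)+2\ln q_{\min}$. Since $L$ is smooth and is unchanged when constants are added to $\varphi$ or $\psi$, it attains its minimum. The equations $\partial L/\partial\varphi(n)=\partial L/\partial\psi(\bn)=0$ are precisely (\ref{exact}).

If $p'$ is another exact tune, (\ref{exact}) and (\ref{opt}) give $\int d\xi\,(\mu+\bmu)\sum_\Gamma(p'_\xi-p_\xi)\ln(p_\xi/q_\xi)=0$. Therefore $\Delta(p'\|q)=\Delta(p'\|p)+\Delta(p\|q)$, and the first term on the right is positive unless $p'=p$. \hfill$\square$

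\medskip
If only means and dispersions are to be matched, as in \cite{BH}, one restricts $\varphi$ and $\psi$ to quadratic polynomials. Then $L$ depends on the data only through these four numbers. The same proof shows that they are reproduced exactly whenever some pair $(P,\bP)$ with these moments satisfies the hypotheses of (b). Measured histograms that fluctuate outside (\ref{hall}) can first be fitted within the convex set $K$.

For $\mu=\bmu$, part (a) reduces to Strassen's theorem on couplings \cite{Strassen}. For a one-to-one $\Gamma$, it reduces to Blackwell's comparison of two-point experiments \cite{Blackwell}. A related criterion, for two-parameter bounds on the likelihood ratio, is known in differential privacy \cite{Barthe}. The argument for (b) is that of minimum relative entropy projection \cite{Csiszar}, which has been used to reweight collider generators \cite{Assi}.

\section{Effect of the tuning}
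\subsection{Allowed range of the tuned predictions}
An exact tune need not be unique, and the spread between exact tunes is the uncertainty left by the data. Let $a(n,\bn)=\int d\xi\,\mu\,p_\xi(n,\bn)$ be the joint distribution in the neutrino sample, and let $a(n)$ be its marginal. Define
\[
\eta(y)=\max\{t\in[0,1]:\beta(t)\le y\}.
\]
This function is concave and non-decreasing, with $\eta(1)=1$.

To include deuterium, we allow fractions $\epsilon,\bar\epsilon<1$ of the two samples to consist of rescattered events, with completely unknown multiplicity distributions. The other events are assumed to follow Eq.~(\ref{xsec}), and $a$ refers to them.

\begin{theorem}\label{T2}
A distribution $a$ on $\Gamma$ is produced by some tune compatible with both samples if and only if
\begin{equation}
(1-\epsilon)\,a(n)\le P(n)\quad\text{for all }n\in N,\qquad
a(\bn\in T)\le\eta\!\left(\frac{\bP(T)}{1-\bar\epsilon}\right)\quad\text{for all }T\subset\bar N.
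\label{poly}
\end{equation}
For $\epsilon=\bar\epsilon=0$, these are the distributions produced by the exact tunes.
\end{theorem}

\noindent\textit{Proof.}
The first condition says that $P-(1-\epsilon)a$, which has total mass $\epsilon$, is non-negative. This is all that is required of the rescattered neutrino events.

For the anti-neutrino sample, add one value $\xi_0$ of $\xi$ with $\mu(\xi_0)=0$ and $\bmu(\xi_0)=\bar\epsilon$, and multiply the rest of $\bmu$ by $1-\bar\epsilon$. The free distribution $p_{\xi_0}$ describes the rescattered events, and $\beta$ becomes $(1-\bar\epsilon)\beta$.

The proof of Theorem~\ref{T1}(a) applies to any finite sets of labels. Apply it with the whole pair $(n,\bn)$ as first label, with target $a$, and with each pair linked only to its own $\bn$. The condition is $\bP(T)\ge(1-\bar\epsilon)\beta(a(S))$ for all $S\subset\Gamma$, where $T$ is the set of values of $\bn$ occurring in $S$. For given $T$, it is strongest when $S=\{\bn\in T\}$. This is the second condition in (\ref{poly}). \hfill$\square$

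\medskip
The conditions (\ref{poly}) are linear in $a$. The exact range of the mean of any function of $(n,\bn)$ is therefore given by a small linear program. Exchanging the roles of the two beams gives the range for the anti-neutrino sample.

In the DIS mode, $n-\bn$ is the number of charged members of isospin doublets minus the number of neutral ones. The joint tune thus constrains the excess of protons and charged kaons over neutrons and neutral kaons. Tuning each reaction separately places no such constraint.

\subsection{The multi-pi mode}
Every event of this mode contains exactly one member of an isospin doublet. The same holds for all physical final states with zero strangeness below $W=m_N+2m_K\simeq1.92$~GeV. Indeed, the number of doublet members is odd, and the lightest state with three of them is $NK\bar K$. The results below therefore also apply to the whole sample in that region, if ``proton'' is read as ``proton or $K^+$''.

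Let $k$ be the number of charged hadrons other than the doublet member. It is the same for $X$ and $\tilde X$. Put $b=1$ if $X$ contains a proton and $b=0$ otherwise. Then
\begin{equation}
n=k+b,\qquad \bn=k+1-b .
\label{kb}
\end{equation}
Charge conservation gives $n\equiv e \pmod 2$, so $b=1$ exactly when $k\not\equiv e$. In the multi-pi mode, $X$ contains $(k+e-b)/2$ positive pions and $(k-e+b)/2$ negative pions. The single number $k$ thus fixes the label, the charged pion content and the nucleon type.

We take $\Gamma$ to consist of all $k$ with $k_1\le k\le k_2$, and set $\epsilon=\bar\epsilon=0$. The two targets are merged into one sequence:
\begin{equation}
F(j)=P(n\le j)\quad\text{if }j\equiv e,\qquad F(j)=\bP(\bn\le j)\quad\text{if }j\not\equiv e .
\end{equation}
For $k_1\le j<k_2$, define $C_\pm(j)=F(j)$ if $j\equiv e$, and
\begin{equation}
C_-(j)=1-\eta\bigl(1-F(j)\bigr),\qquad C_+(j)=\eta\bigl(F(j)\bigr)\qquad\text{if }j\not\equiv e .
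\end{equation}
Complete these sequences by $C_\pm(k_1-1)=0$ and $C_\pm(k_2)=1$. Let $f=a(b=1)$ be the proton fraction in the neutrino sample, and let $\bar D$ be the dispersion of $\bP$.

\begin{theorem}\label{T3}
(a) An exact tune independent of $\xi$, as is assumed in KNO models, exists if and only if $F$ is non-decreasing. It is then unique, and
\begin{equation}
p(k)=F(k)-F(k-1),\qquad f=f_0:=\tfrac12\bigl(1+\langle n\rangle_P-\langle\bn\rangle_{\bP}\bigr).
\label{closed}
\end{equation}
(b) Every exact tune, whatever its dependence on $\xi$, satisfies $C_-(j)\le a(k\le j)\le C_+(j)$. If $C_+$ is non-decreasing, one exact tune attains it for all $j$ at once, and this tune has the largest possible $f$. The same holds for $C_-$ and the smallest possible $f$.\\
(c) If $\chi^2=\int d\xi\,(\mu-\bmu)^2/\bmu$ is finite, every exact tune satisfies $|f-f_0|\le\chi\bar D/2$.
\end{theorem}

\noindent\textit{Proof.}
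By (\ref{kb}), $k=\min(n,\bn)$ and $|n-\bn|=1$. If $j\equiv e$, then $\bn\le j$ implies $\bn\le j-1$ by parity, and so $n\le j$. The same argument applies with $n$ and $\bn$ exchanged. Hence
\begin{equation}
\{k\le j\}=\{n\le j\}\quad\text{if }j\equiv e,\qquad \{k\le j\}=\{\bn\le j\}\quad\text{if }j\not\equiv e .
\label{events}
\end{equation}

(a) By (\ref{events}), a tune independent of $\xi$ is exact if and only if the cumulative distribution of $k$ is $F$. The supports of $P$ and $\bP$ ensure that $F(k_1-1)=0$ and $F(k_2)=1$, so only monotonicity is required. Averaging $n-\bn=2b-1$ gives $f=f_0$.

(b) The bounds follow from (\ref{events}) and Theorem~\ref{T2}, with $T=\{\bn\le j\}$ and $T=\{\bn>j\}$.

Suppose that $C_+$ is non-decreasing, and let $a$ be the distribution of $k$ that it defines. By (\ref{events}), its marginal in $n$ is $P$, and $a(\bn\le j)=\eta(\bP(\bn\le j))$ for all $j\in\bar N$. For any $T$, the probability $a(\bn\in T)$ is then a sum of increments of $\eta$ over disjoint intervals of total length $\bP(T)$, plus $\eta(0)$ if $T$ contains the smallest $\bn$. By concavity, the increments sum to at most $\eta(\bP(T))-\eta(0)$. So (\ref{poly}) holds, and an exact tune produces $a$. For $C_-$, reverse the order of $\bar N$.

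Finally, $f=\sum_{j\not\equiv e}[a(k\le j)-F(j-1)]$ increases with each $a(k\le j)$, so these two tunes give its extreme values.

(c) Let $m(\xi)$ be the mean of $\bn$ under $p_\xi$. Averaging $n-\bn=2b-1$ over $a$ gives
\[
2(f-f_0)=\int d\xi\,(\bmu-\mu)\bigl(m(\xi)-\langle\bn\rangle_{\bP}\bigr).
\]
The variance of $m$ under $\bmu$ is at most $\bar D^2$, and the Cauchy--Schwarz inequality gives the result. \hfill$\square$

\medskip
As a check, take pure $\Delta$ production in $\nu n$ and $\bar\nu p$. Then $P(1)=1$, $\bP(0)=2/3$ and $\bP(2)=1/3$. Equation~(\ref{closed}) returns the correct fractions, $2/3$ for $p\pi^0$ and $1/3$ for $n\pi^+$.

The band is narrow when the energy transfer is small compared with $E$. At fixed $E$ and $Q^2$, Eq.~(\ref{xsec}) shows that $\mu/\bmu$ lies in an interval $[cr,c/r]$, where $r=\ell_-/\ell_+$ and $c$ is a normalization. Its mean under $\bmu$ is 1, so
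\[
\chi^2\le(1-cr)(c/r-1)\le\tfrac14\,(1/r-r)^2 .
\]
For $E=30$~GeV, $W=1.9$~GeV and $Q^2=1$~GeV$^2$, we find $r=0.858$ and $|f-f_0|\le0.08\,\bar D$. This holds whatever the dependence of hadronization on the helicity.

\subsection{Comparison with earlier tunes}
Theorem~\ref{T1}(a) covers every charge-symmetric model with the given structure functions and labels, including models obtained by changing KNO or PYTHIA parameters. If any such model reproduces the two distributions, a weight of the form (\ref{weight}) does too. Under the hypotheses of (b), Eq.~(\ref{opt}) does so with the smallest change to the generator, as measured by $\Delta$.

The gain for Michel electron tagging can be seen in the probability that a multi-pi $\bar\nu n$ event contains no $\pi^+$. Even a perfect tune to the $\bar\nu n$ tracks alone leaves it anywhere between $\bP(1)$ and $\bP(1)+\bP(3)$, because three tracks can be $p\pi^-\pi^-$ or $n\pi^+\pi^-\pi^-$. In the tune (\ref{closed}) it equals $P(2)$, the two-track fraction in $\nu p$.

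The same relations quantify two common assumptions, for models in which multiplicities depend only on $W$. First, a charge-symmetric model with a preset proton fraction $f_{\rm gen}$ has $\langle n\rangle-\langle\bn\rangle=2f_{\rm gen}-1$. It must therefore miss one of the two measured means by at least $|f_0-f_{\rm gen}|$. Second, $X$ and $\tilde X$ have the same total multiplicity. A common, strictly increasing rule for converting $\langle n_{\rm ch}\rangle$ to $\langle n_{\rm tot}\rangle$ therefore violates charge symmetry unless $f_0=1/2$. With the factor 1.5, the two totals differ by $1.5(2f_0-1)$.

Table~\ref{tab} evaluates $f_0$ from published fits to the mean multiplicities of all events. The central values in the first row give a spurious difference of 0.46 hadrons for the factor 1.5. The values of $f_0$ are compatible with the fractions $2/3$ and $1/2$ assumed in \cite{AGKY}. They are only an illustration, since these fits cover a much wider range of $W$.

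\begin{table}[tbh]
\caption{Proton fraction $f_0$ at $W=1.9$~GeV from the fits of \cite{BH}. The hydrogen value uses fit (A) of \cite{KN}. The last column is the fit error for the least favourable correlation between intercept and slope, with the two reactions taken as independent. It does not include the band of Theorem~\ref{T3} or rescattering.}
\label{tab}
\begin{center}
\begin{tabular}{lcccc}
\hline
Reactions & $\langle n\rangle$ & $\langle\bn\rangle$ & $f_0$ & Error at most\\
\hline
$\nu p$ (deuterium), $\bar\nu n$ & 2.31 & 2.01 & 0.65 & 0.14\\
$\nu p$ (hydrogen), $\bar\nu n$ & 2.36 & 2.01 & 0.67 & 0.13\\
$\nu n$, $\bar\nu p$ & 1.94 & 1.92 & 0.51 & 0.20\\
\hline
\end{tabular}
\end{center}
\end{table}

Track counts cannot fix the number $N_0$ of neutral pions. Consider an amplitude in which the nucleon keeps its isospin and the boson turns into a $\pi^\pm$, and another in which it turns into a $\rho^\pm$. Both conserve isospin and they give the same track counts in all four reactions, but the second has one more $\pi^0$. Isospin does give bounds on the neutral fraction \cite{LSP}.

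Neutral pions can instead be tuned to their own data. We multiply (\ref{weight}) by $z^{N_0}/\langle z^{N_0}\rangle$, where $z>0$ and the average is taken in the nominal sample at fixed $(E,\xi,n,\bn)$. This leaves the cross-section and the distribution of $(n,\bn)$ unchanged. The derivative of the mean of $N_0$ with respect to $\ln z$ is its average conditional variance, which is positive unless the labels already fix $N_0$. Any mean strictly between the limits $z\to0$ and $z\to\infty$ can therefore be reached without spoiling the charged tune.

\section{Conclusion}
We have replaced separate tunes of the four reactions by two joint tunes, one for each pair of mirror reactions. Condition (\ref{hall}) says exactly when the full measured distributions can be reproduced in a charge-symmetric way, in either mode of NEUT, and Eq.~(\ref{opt}) gives the optimal weights. The hypothesis relating charged and total multiplicities is no longer needed. The uncertainties due to the difference between the beams and to a given fraction of rescattering are described exactly by Eq.~(\ref{poly}). In the multi-pi mode, the tune also determines the $\pi^+$ multiplicity and the nucleon type, within the band of Theorem~\ref{T3}.

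The bounds are sharp for charge symmetry, and full isospin invariance could narrow them further. They take as given the inclusive structure functions, the untuned channels, and data corrected for the resolution in $W$. We have not refitted the bubble chamber histograms or run NEUT. Evaluating (\ref{hall}) on those histograms, and propagating the resulting weights to an oscillation analysis, remain to be done.

\begin{thebibliography}{99}
\bibitem{FNAL} D. Zieminska et al., Phys. Rev. D \textbf{27} (1983) 47.
\bibitem{BEBC} B. Jongejans et al., Nuovo Cim. A \textbf{101} (1989) 435.
\bibitem{NEUT} Y. Hayato and L. Pickering, arXiv:2106.15809.
\bibitem{BH} C. Bronner and M. Hartz, arXiv:1607.06558.
\bibitem{AGKY} T. Yang et al., Eur. Phys. J. C \textbf{63} (2009) 1.
\bibitem{KM} T. Katori and S. Mandalia, J. Phys. G \textbf{42} (2015) 115004.
\bibitem{GENIE} J. Tena-Vidal et al., Phys. Rev. D \textbf{105} (2022) 012009.
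\bibitem{KN} K. S. Kuzmin and V. A. Naumov, Phys. Rev. C \textbf{88} (2013) 065501.
\bibitem{NuSTEC} A. P. Furmanski et al., arXiv:2611.10465.
\bibitem{Bronner} C. Bronner, arXiv:1608.02716.
\bibitem{Lys} J. E. A. Lys et al., Phys. Rev. D \textbf{16} (1977) 3127.
\bibitem{RS} D. Rein and L. M. Sehgal, Ann. Phys. \textbf{133} (1981) 79.
\bibitem{Strassen} V. Strassen, Ann. Math. Statist. \textbf{36} (1965) 423.
\bibitem{Blackwell} D. Blackwell, Ann. Math. Statist. \textbf{24} (1953) 265.
\bibitem{Barthe} G. Barthe, T. Espitau, J. Hsu, T. Sato and P.-Y. Strub, arXiv:1705.00133.
\bibitem{Csiszar} I. Csisz\'ar, Ann. Probab. \textbf{3} (1975) 146.
\bibitem{Assi} B. Assi, S. H\"oche, K. Lee and J. Thaler, arXiv:2501.17219.
\bibitem{LSP} C. H. Llewellyn Smith and A. Pais, Phys. Rev. D \textbf{6} (1972) 2625.
\end{thebibliography}

\end{document}
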